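\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}

\newtheorem{mthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Auteq}{Auteq}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\title{A SHORT PROOF OF THE GENERATION THEOREM FOR AUTOEQUIVALENCES OF BIELLIPTIC SURFACES}
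\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tochitani proved that, in any characteristic, standard autoequivalences and relative Fourier--Mukai transforms generate the autoequivalence group of the derived category of a bielliptic surface, and that such a surface is its own only Fourier--Mukai partner. We give a short proof of both results, which is the same for all types and all characteristics. The new step is to transport one line bundle twist through the given equivalence.
\end{abstract}

\section{Introduction}

\subsection{Motivations and results}

Let $k$ be an algebraically closed field, and let $D(X)$ be the bounded derived category of coherent sheaves on a smooth projective variety $X$ over $k$. Automorphisms of $X$, twists by line bundles and shifts generate the subgroup of \emph{standard} elements of the autoequivalence group $\Auteq D(X)$. This subgroup is the whole group when $\pm K_X$ is ample \cite{BO01}, but not in general.

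We are concerned with bielliptic surfaces. Such a surface carries two elliptic fibrations, and each of them gives non-standard autoequivalences, the \emph{relative Fourier--Mukai transforms} of Bridgeland \cite{Bri98}. Potter proved the following theorem for complex surfaces of cyclic type \cite[Theorem 1.2]{Pot17}, and Tochitani proved it in general.

\begin{mthm}[{\cite[Main Theorem 1]{Toc26}}]\label{MT1}
For every bielliptic surface $X$ over $k$, in any characteristic, the standard autoequivalences and the relative Fourier--Mukai transforms along the two elliptic fibrations generate $\Auteq D(X)$.
\end{mthm}

A companion problem is to find the \emph{Fourier--Mukai partners} of $X$, that is, the smooth projective varieties $Y$ with $D(Y)\simeq D(X)$. It was solved over $\mathbb{C}$ by Bridgeland and Maciocia \cite[Proposition 6.2]{BM01}, in characteristic at least $5$ by Honigs, Lieblich and Tirabassi \cite[Theorem 1.2]{HLT21}, and in general by Tochitani.

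\begin{mthm}[{\cite[Main Theorem 2]{Toc26}}]\label{MT2}
In any characteristic, every Fourier--Mukai partner of a bielliptic surface $X$ is isomorphic to $X$.
\end{mthm}

The purpose of this article is to give a simpler proof of these theorems. We obtain both from one statement.

\begin{thm}\label{factor}
Let $X$ be a bielliptic surface, $Y$ a smooth projective variety and $\Psi\colon D(Y)\to D(X)$ an equivalence. Then
\[
\Psi\simeq \Phi\circ\Phi'\circ(M\otimes -)\circ g_*[m],
\]
where $g\colon Y\to X$ is an isomorphism, $M\in\Pic(X)$, $m\in\ZZ$, and each of $\Phi,\Phi'$ is either the identity or a relative Fourier--Mukai transform.
\end{thm}

As in \cite{BM01,Pot17,Toc26}, we use relative transforms to send $\Psi(\cO_y)$ first to an object of rank zero and then to a skyscraper sheaf. The difficulty is in the first step. When the Albanese fibration has no section, the transform one wants exists only if $\ch\Psi(\cO_y)$ satisfies a divisibility condition. In \cite{Toc26} the necessary divisibility comes from lifting $\Psi$ to canonical covers. This gives nothing for the type $(2,\mu_2)$ in characteristic $2$, which requires a separate study of simple sheaves of rank one and of the Picard scheme.

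Our observation is that the divisibility follows from the rank zero case, which has to be treated in any event. For a suitable line bundle $L$ on $Y$, the autoequivalence
\[
\Theta=\Psi\circ(L\otimes-)\circ\Psi^{-1}
\]
sends skyscraper sheaves to objects of rank zero. The rank zero case, applied to $\Theta$, gives the condition needed for $\Psi$.

We also shorten the two supporting arguments. The lattice $\Num(X)$ is computed in a few lines from Tsen's theorem, and rigid sheaves are excluded by taking determinants. As a result we need no canonical covers, no Harder--Narasimhan filtrations and no Bogomolov--Gieseker inequality. Nor do we need the order of $\omega_X$ or the list of multiple fibers. There is no division into cases by type or by characteristic.

For related work over $\mathbb{C}$, see \cite{Nue21,Pis26} on the reduction of general Mukai vectors by relative transforms, and \cite{NTT26} on twisted bielliptic surfaces.

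\subsection{Notation and conventions}

The characteristic of $k$ is arbitrary. Varieties are smooth, projective and connected, points are closed, and equivalences are exact and $k$-linear. By Orlov's theorem \cite[Theorem 5.14]{Huy06}, every equivalence is an integral functor. We write $\equiv$ for numerical equivalence and $\Num(S)$ for the lattice of numerical classes of divisors on a surface $S$. Chern characters are always taken modulo numerical equivalence. For $\cE\in D(S)$, a point $x$ lies in $\Supp\cE$ if and only if $\Ext^*(\cE,\cO_x)\ne0$, or equivalently $\Ext^*(\cO_x,\cE)\neq0$. The order of a finite group scheme is its length.

\section{Preliminaries}

\subsection{Bielliptic surfaces}

From now on $X$ is a \emph{bielliptic surface}: it is minimal, $K_X\equiv0$, $b_2(X)=2$, and the fibers of its Albanese map are smooth elliptic curves. We use the following description.

\begin{thm}[{\cite[Theorem 4 and the list following it]{BM77}}]\label{structure}
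The line bundle $\omega_X$ is torsion, $\chi(\cO_X)=0$, and $X\simeq(A\times B)/G$ for elliptic curves $A,B$. Here $G=G_0\times H$ is a finite subgroup scheme of $A$, acting on $A$ by translations, and
\begin{itemize}
\item $G_0\simeq\ZZ/n\ZZ$, with $n\in\{2,3,4,6\}$, acts faithfully on $B$ by group automorphisms;
\item $H$ acts on $B$ by translations through an embedding $H\subset B$, and its order $h$ divides $n$ and is at most $3$.
\end{itemize}
The projections $f_1\colon X\to A/G$ and $f_2\colon X\to B/G$ are relatively minimal elliptic fibrations.
\end{thm}

Let $F_i\in\Num(X)$ be the fiber class of $f_i$, and let $\lambda_i$ be the least positive value of $D\cdot F_i$ for $D\in\Num(X)$. The next lemma is due to Serrano \cite[Theorem 1.4]{Ser90} over $\mathbb{C}$, and is extended to all characteristics in \cite[\S2.1]{Toc26}. We give a different proof.

\begin{lem}\label{num}
The lattice $\Num(X)$ has a basis $e_1,e_2$ with
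\[
e_1^2=e_2^2=0,\qquad e_1\cdot e_2=1,\qquad F_1=he_1,\qquad F_2=ne_2 .
\]
In particular $\lambda_1=h$ and $\lambda_2=n$. Every effective divisor $D$ satisfies $D^2\ge0$.
\end{lem}

\begin{proof}
The quotient map $A\times B\to X$ is a $G$-torsor of degree $nh$. It pulls $F_1$ back to $nh[\{0\}\times B]$ and $F_2$ back to $nh[A\times\{0\}]$. Hence $F_1\cdot F_2=nh$, and $\Num(X)$ has rank two because $b_2=2$. The divisor $A\times H$ is $G$-stable, so it descends to $X$. The class $e_2$ of the descended divisor satisfies $F_2=ne_2$.

Put $K=k(B/G)$. Since $G$ acts freely on a dense open subset of $B$, the map $\Spec k(B)\to\Spec K$ is a $G$-torsor, and the generic fiber $X_K$ of $f_2$ is the $A_K$-torsor induced from it. As $n$ kills $G$, it kills the class of $X_K$ in $H^1(K,A_K)$. In other words, $\Pic^n_{X_K/K}$ has a $K$-point. By Tsen's theorem $\Br(K)=0$, so this point comes from a divisor of degree $n$ on $X_K$. Its closure $Z$ in $X$ satisfies $Z\cdot F_2=n$, that is, $Z\cdot e_2=1$.

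The number $Z^2=2\chi(\cO_X(Z))$ is even, so we may put $e_1=Z-\frac12(Z^2)e_2$. Then $e_1^2=0$ and $e_1\cdot e_2=1$. The span of $e_1,e_2$ is unimodular of rank two, hence equal to $\Num(X)$. From $F_1\cdot e_2=h$ and $F_1^2=0$ we get $F_1=he_1$. Finally, $e_1$ and $e_2$ are nef, so an effective class has non-negative coordinates and non-negative square.
\end{proof}

\subsection{The Euler form on surfaces}

Let $S$ be a surface with $K_S\equiv0$. For $\cE,\cF\in D(S)$ with $\ch\cE=(r,c,s)$ and $\ch\cF=(r',c',s')$, the Riemann--Roch formula reads
\begin{equation}\label{RR}
\chi(\cE,\cF)\coloneqq\sum_j(-1)^j\dim\Ext^j(\cE,\cF)=rs'+r's-c\cdot c'+rr'\chi(\cO_S).
\end{equation}
In particular $\chi(\cE,\cO_x)=\chi(\cO_x,\cE)=\rk\cE$ for every point $x$.

On $X$ the last term of \eqref{RR} vanishes, and $s=\chi(\cO_X,\cE)$ is an integer. We identify $(r,d_1e_1+d_2e_2,s)$ with $(r,d_1,d_2,s)\in\ZZ^4$. Then $\chi$ is an even non-degenerate symmetric form on $\ZZ^4$. The classes of line bundles and points generate $\ZZ^4$, so every vector is the Chern character of an object of $D(X)$.

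Following \cite{Toc26}, we regard $\ZZ^4$ as $\ZZ^2\otimes\ZZ^2$ by
\[
(p,q)\otimes(t,u)=(pt,pu,qt,qu).
\]
Expanding \eqref{RR} gives
\begin{equation}\label{det}
\chi(\alpha\otimes\beta,\alpha'\otimes\beta')=\det(\alpha,\alpha')\det(\beta,\beta')
\qquad(\alpha,\alpha',\beta,\beta'\in\ZZ^2).
\end{equation}

\begin{lem}\label{basic}
Let $Y$ be a variety and $\Psi\colon D(Y)\to D(X)$ an equivalence.
\begin{enumerate}
\item $Y$ is a surface with $K_Y\equiv0$, and $\Psi(\cO_y)\otimes\omega_X\simeq\Psi(\cO_y)$ for all $y\in Y$.
\item A linear relation among the Chern characters of objects of $D(Y)$ also holds among the Chern characters of their images. In particular,
\[
v(\Psi)\coloneqq\ch\Psi(\cO_y)\in\ZZ^4
\]
does not depend on $y$.
\item $v(\Psi)=\alpha\otimes\beta$ for some primitive vectors $\alpha,\beta\in\ZZ^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Equivalences commute with Serre functors, and so preserve the dimension and the order of the canonical bundle \cite[Proposition 4.1]{Huy06}.

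(2) This holds because $\Psi$ is essentially surjective and preserves $\chi$, and $\chi$ is non-degenerate on $\ZZ^4$.

(3) Write $v(\Psi)=(r,d_1,d_2,s)$. The equality $\chi(\cO_y,\cO_y)=0$ gives $rs=d_1d_2$, and $\chi(\cO_Y,\cO_y)=1$ gives $\gcd(r,d_1,d_2,s)=1$. Thus the matrix
$\left[\begin{smallmatrix}r&d_1\\ d_2&s\end{smallmatrix}\right]$
has rank one and coprime entries, so it is the product of a primitive column and a primitive row.
\end{proof}

\subsection{Relative Fourier--Mukai transforms}\label{relative}

The functors appearing in Main Theorem \ref{MT1} are defined by the following theorem.

\begin{thm}[{\cite[\S4 and Theorem 5.3]{Bri98}}]\label{bridgeland}
Fix $i\in\{1,2\}$ and integers $a>0$ and $b$ with $\gcd(a\lambda_i,b)=1$. Let $J(a,b)$ be the component of the moduli space of stable sheaves on the fibers of $f_i$ whose general point is a bundle of rank $a$ and degree $b$ on a smooth fiber. Then $J(a,b)$ is a relatively minimal elliptic surface over the base of $f_i$. A universal sheaf exists and defines an equivalence $\Phi\colon D(J(a,b))\to D(X)$ with $v(\Phi)=(0,aF_i,b)$.
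\end{thm}

Bridgeland works over $\mathbb{C}$. As in \cite{Toc26}, we use the theorem in all characteristics. The one additional point is the injectivity of the Kodaira--Spencer map, which is automatic for a universal family. See \cite[\S2.1]{UW23}, where this is explained for $a=1$ by an argument that does not depend on $a$.

We recall from \cite[Lemma 4.2 and Remark 4.5]{BM01} why $J(a,b)\simeq X$. Let $X_\eta$ be the generic fiber of $f_i$. The determinant identifies the generic fiber of $J(a,b)$ with $\Pic^b_{X_\eta}$. Since $\lambda_i\in\{1,2,3,4,6\}$, the integer $b$ is congruent to $\pm1$ modulo $\lambda_i$. Twisting by a power of a line bundle of degree $\lambda_i$, and dualizing if necessary, gives $\Pic^b_{X_\eta}\simeq\Pic^1_{X_\eta}\simeq X_\eta$. The uniqueness of relatively minimal models now gives $J(a,b)\simeq X$. Through such an isomorphism $\Phi$ becomes an autoequivalence of $D(X)$, called a \emph{relative Fourier--Mukai transform along $f_i$}.

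\section{The proof of Main Theorem \ref{MT1}}\label{main}

Throughout this section $Y$ is any variety and $\Psi\colon D(Y)\to D(X)$ is any equivalence. We state three propositions, deduce the theorem from them, and then prove them. The first two appear in \cite[\S3]{Toc26} for $Y=X$. The third is the new step.

\begin{prop}\label{sheaf}
For every $y\in Y$, the object $\Psi(\cO_y)$ is a shift of a sheaf.
\end{prop}

\begin{prop}\label{rankzero}
If $v(\Psi)$ has rank zero, then $v(\Psi)=(0,aF_i,b)$ for some $i\in\{1,2\}$ and some integers $a,b$ with $\gcd(a\lambda_i,b)=1$.
\end{prop}

\begin{prop}\label{divisible}
Write $v(\Psi)=(p,q)\otimes(t,u)$ with both factors primitive. Then $\lambda_1$ divides $p$.
\end{prop}

We also need the usual criterion for an equivalence to come from an isomorphism.

\begin{prop}[{\cite[Corollary 5.23]{Huy06}}]\label{points}
An equivalence $D(Y)\to D(X)$ that sends every $\cO_y$ to the structure sheaf of a point is isomorphic to $(M\otimes-)\circ g_*$ for an isomorphism $g\colon Y\to X$ and a line bundle $M$ on $X$.
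\end{prop}

\begin{proof}[Proof of Theorem \ref{factor} and Main Theorem \ref{MT1}]
\textit{Step 1.} We find $\Phi$ such that $v(\Phi^{-1}\circ\Psi)$ has rank zero. Write $v(\Psi)=(p,q)\otimes(t,u)$ as in Lemma \ref{basic}. If $p=0$, take $\Phi=\mathrm{id}$. Otherwise we may assume $p>0$, after changing the signs of both factors. By Proposition \ref{divisible}, Theorem \ref{bridgeland} applies to $(a,b)=(p/\lambda_1,q)$. It gives a relative Fourier--Mukai transform $\Phi$ along $f_1$ with
\[
v(\Phi)=(0,pe_1,q)=(p,q)\otimes(0,1).
\]
By \eqref{det}, for any points $x\in X$ and $y\in Y$,
\[
\rk\Phi^{-1}\Psi(\cO_y)=\chi\bigl(\cO_x,\Phi^{-1}\Psi(\cO_y)\bigr)=\chi\bigl(v(\Phi),v(\Psi)\bigr)=0.
\]

\textit{Step 2.} By Proposition \ref{rankzero}, we have $v(\Phi^{-1}\circ\Psi)=\pm(0,aF_i,b)$ with $a\ge0$ and $\gcd(a\lambda_i,b)=1$. If $a=0$, then $b=\pm1$ and we take $\Phi'=\mathrm{id}$. If $a>0$, we take a relative Fourier--Mukai transform $\Phi'$ along $f_i$ with $v(\Phi')=(0,aF_i,b)$. In both cases $\Xi\coloneqq\Phi'^{-1}\circ\Phi^{-1}\circ\Psi$ satisfies $v(\Xi)=\pm\ch\cO_x$.

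\textit{Step 3.} A sheaf of rank zero with $c_1\equiv0$ has finite support, and $\ch_2$ is its length. So Proposition \ref{sheaf} shows that $\Xi(\cO_y)\simeq\cO_{g(y)}[m_y]$ for a point $g(y)$ and an integer $m_y$. If $\cP$ is the kernel of $\Xi$, the perfect complex $R\mathrm{pr}_{Y*}\cP$ has derived fiber $R\Gamma(X,\Xi(\cO_y))\simeq k[m_y]$ at $y$. By semicontinuity $m_y$ is a constant $m$. Proposition \ref{points}, applied to $\Xi[-m]$, proves Theorem \ref{factor}. The case $Y=X$ gives Main Theorem \ref{MT1}.
\end{proof}

\subsection{An auxiliary result}

The following lemma is proved in \cite[Appendix]{Sos13} over $\mathbb{C}$, and in \cite[\S3.3]{Toc26} when $\omega_X\simeq\cO_X$. We use only the familiar principle that a rigid sheaf does not move in a family.

\begin{lem}\label{rigid}
Every non-zero coherent sheaf $\cF$ on $X$ has $\Ext^1(\cF,\cF)\ne0$.
\end{lem}

\begin{proof}
Suppose that $\Ext^1(\cF,\cF)=0$, so that $\chi(\cF,\cF)>0$. For a torsion sheaf we would have $\chi(\cF,\cF)=-c_1(\cF)^2\le0$ by Lemma \ref{num}. Hence $r\coloneqq\rk\cF>0$.

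Let $T$ be the elliptic curve $\Pic^0(A/G)$, and let $\cL$ be the pullback of the Poincar\'e bundle to $X\times T$. The perfect complex
\[
R\mathrm{pr}_{T*}R\mathcal{H}om(\mathrm{pr}_X^*\cF,\ \mathrm{pr}_X^*\cF\otimes\cL)
\]
has derived fiber $R\Hom(\cF,\cF)$ at $0\in T$. On an affine neighborhood $U$ of $0$, represent it by a complex of free modules whose differentials vanish at $0$. The term of degree one has rank $\dim\Ext^1(\cF,\cF)=0$. Therefore $\mathrm{id}_{\cF}$ extends to a morphism $\mathrm{pr}_X^*\cF\to\mathrm{pr}_X^*\cF\otimes\cL$ over $X\times U$. Since $X$ is proper, this morphism is surjective after we shrink $U$. It is then an isomorphism, because its source and target are locally isomorphic coherent sheaves.

Thus $\cF\simeq\cF\otimes\cL_\tau$ for all $\tau\in U$. Taking determinants gives $\cL_\tau^{\otimes r}\simeq\cO_X$. The map $f_1^*$ is injective on Picard groups, as $f_{1*}\cO_X=\cO_{A/G}$. So every point of $U$ is $r$-torsion, which is impossible.
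\end{proof}

\subsection{The proof of Proposition \ref{sheaf} and Proposition \ref{rankzero}}

Both arguments follow Bridgeland and Maciocia \cite[Lemma 2.9, Corollary 2.10 and the proof of Proposition 4.4]{BM01}.

\begin{proof}[Proof of Proposition \ref{sheaf}]
Put $\cE=\Psi(\cO_y)$, and let $\cH^j$ be its cohomology sheaves. By Lemma \ref{basic}\,(1) we have $\cH^j\otimes\omega_X\simeq\cH^j$, so Serre duality gives
\[
\dim\Ext^1(\cH^j,\cH^j)=2\dim\Hom(\cH^j,\cH^j)-\chi(\cH^j,\cH^j).
\]
This number is even. By Lemma \ref{rigid}, it is at least $2$ whenever $\cH^j\ne0$. The spectral sequence
\[
E_2^{p,q}=\bigoplus_j\Ext^p(\cH^j,\cH^{j+q})\Longrightarrow\Ext^{p+q}(\cE,\cE)
\]
is concentrated in the columns $0\le p\le2$, so $E_2^{1,0}=E_\infty^{1,0}$. It follows that
\[
\sum_j\dim\Ext^1(\cH^j,\cH^j)\le\dim\Ext^1(\cE,\cE)=\dim\Ext^1(\cO_y,\cO_y)=2.
\]
Hence only one $\cH^j$ is non-zero.
\end{proof}

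\begin{proof}[Proof of Proposition \ref{rankzero}]
Since the rank is zero, one of the two factors in Lemma \ref{basic}\,(3) is $\pm(0,1)$. So $v(\Psi)=(0,de_i,b)$ for some $i$, with $\gcd(d,b)=1$. As $F_i=\lambda_ie_i$, it remains to show that $de_i\in\ZZ F_i$.

Choose a point $x$ on a smooth fiber $C$ of $f_i$, and a point $y\in\Supp\Psi^{-1}(\cO_x)$. Then
\[
\Ext^*(\Psi(\cO_y),\cO_x)=\Ext^*(\cO_y,\Psi^{-1}(\cO_x))\ne0,
\]
so $x\in\Supp\Psi(\cO_y)$. By Proposition \ref{sheaf}, $\Psi(\cO_y)$ is a shift of a torsion sheaf $\cF$. Since $F_i$ is nef and $c_1(\cF)\cdot F_i=0$, every curve in $\Supp\cF$ lies in a fiber of $f_i$. Since $\Hom(\cF,\cF)=k$, the support is connected. It contains $x$, so it lies in $C$. Therefore $c_1(\cF)$ is an integer multiple of $[C]=F_i$.
\end{proof}

\subsection{The proof of Proposition \ref{divisible}}

\begin{proof}
Put $v=v(\Psi)=(p,q)\otimes(t,u)$. Choose integers $t',u'$ with $tu'-ut'=1$, and put
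\[
w=(p,q)\otimes(t',u').
\]
Take $\cG\in D(Y)$ with $\ch\Psi(\cG)=w$. By \eqref{det} we have $\chi(v,w)=\chi(w,w)=0$, that is, $\chi(\cO_y,\cG)=\chi(\cG,\cG)=0$. By \eqref{RR} on $Y$, this means that
\[
\ch\cG=(0,\ell,z)\quad\text{with}\quad \ell^2=0.
\]
Let $L=\det\cG$, a line bundle of class $\ell$, and define
\[
\Theta=\Psi\circ(L\otimes-)\circ\Psi^{-1}\in\Auteq D(X).
\]

We compute $v(\Theta)$. If $\cF\in D(Y)$ has $\ch\cF=(r,c,s)$, then $\chi(\cO_y,\cF)=r$ and $\chi(\cG,\cF)=rz-\ell\cdot c$. Hence
\begin{equation}\label{twist}
\ch(L\otimes\cF)-\ch\cF=(0,r\ell,\ell\cdot c)=\chi(\cO_y,\cF)\ch\cG-\chi(\cG,\cF)\ch\cO_y .
\end{equation}
Take $\cF=\Psi^{-1}(\cO_x)$ for a point $x\in X$. The two coefficients on the right are then
\[
\chi(\cO_y,\cF)=\rk\Psi(\cO_y)=pt,\qquad \chi(\cG,\cF)=\rk\Psi(\cG)=pt'.
\]
Applying $\Psi$ to \eqref{twist}, as Lemma \ref{basic}\,(2) allows, we obtain
\[
v(\Theta)-\ch\cO_x=pt\,w-pt'\,v=p\cdot(p,q)\otimes(0,1).
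\]
In other words,
\[
v(\Theta)=(0,\ p^2e_1,\ 1+pq).
\]
This vector has rank zero, so Proposition \ref{rankzero} applies to $\Theta$ and shows that $p^2e_1\in\ZZ F_1$. Thus $\lambda_1$ divides $p^2$. Since $\lambda_1=h\le3$ is square-free, $\lambda_1$ divides $p$.
\end{proof}

\begin{rmk}
Formula \eqref{twist} is the classical description of a line bundle twist as an Eichler transvection. The passage from $p^2$ to $p$ is the computation which shows that $\Gamma_0(N)$ has only one cusp of width one when $N$ is square-free. For the relation between cusps and Fourier--Mukai partners of K3 surfaces, see \cite{Ma09}.
\end{rmk}

\section{A consequence of Section \ref{main}}

No assumption on the variety $Y$ was made in Section \ref{main}, so the statement about partners needs no further argument.

\begin{proof}[Proof of Main Theorem \ref{MT2}]
If $\Psi\colon D(Y)\to D(X)$ is an equivalence, Theorem \ref{factor} provides an isomorphism $g\colon Y\to X$.
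\end{proof}

\end{document}
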